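\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}
\renewcommand{\H}{\mathbf H}
\newcommand{\N}{\mathbb N}
\newcommand{\g}{\mathfrak g}
\newcommand{\kk}{\mathfrak k}
\newcommand{\OO}{\mathcal O}
\newcommand{\CC}{\mathcal C}
\newcommand{\JJ}{\mathcal J}
\newcommand{\DD}{\mathbf D}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pf}{Pf}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Pro}[Th]{Proposition}
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Corr}[Th]{Corollary}

\begin{document}
\title{Prime varieties and the radical of Poisson PI-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We establish a structure theory for varieties of Poisson algebras in characteristic zero, parallel to that of Amitsur, Razmyslov and Kemer for associative algebras.
The proper verbally prime varieties are exactly those generated by the Grassmann envelopes of the Hamiltonian Poisson superalgebras $\H_{2m|n}$.
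A proper variety contains finitely many of them, and a polynomial vanishes on all of these if and only if it generates a nilpotent T-ideal of the relatively free algebra.

The nil radical of the relatively free algebra is the ideal of identities of a Hamiltonian algebra $\H_{2m}$.
We prove that this radical is nilpotent if and only if the variety satisfies a standard Poisson identity.
In particular, the ideal of identities of $\H_{2m}$ is nilpotent modulo the consequences of $\St_{2m+2}$.

The proofs use the formal Darboux theorem, degenerations of Hamiltonian Lie algebras, and Bott's theorem.
\end{abstract}
\maketitle

\section{Introduction}
Identities of associative algebras in characteristic zero are controlled by matrix algebras and superalgebras. Theorems of Amitsur, Razmyslov and Kemer describe the prime varieties and show that an arbitrary variety differs from a finite union of prime ones by a nilpotent ideal (Theorem~\ref{Tass}).

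The theory of Poisson identities began with Farkas~\cite{F1,F2}, who showed that every proper variety satisfies an identity of a special form, called customary. Mishchenko, Petrogradsky and Regev~\cite{MPR} determined the growth of customary codimensions. Identities of symmetric Poisson algebras were studied by Giambruno and Petrogradsky~\cite{GP} and by Monteiro Alves and Petrogradsky~\cite{MP}; see also the survey~\cite{Pe}.

In~\cite{MP} the Hamiltonian algebras $\H_{2m}$ are regarded as the Poisson counterparts of matrix algebras. Our aim is to turn this analogy into theorems about arbitrary Poisson identities. Customary polynomials form a very small part of the free Poisson algebra, which contains the free Lie algebra. The difficulty is to control all the remaining identities.
\medskip

Section~\ref{Sdef} contains definitions, and Section~\ref{Sknown} recalls earlier results. The main theorems are stated in Section~\ref{Smain}. Prime varieties are classified in Sections~\ref{Scust}--\ref{Sprime}. Nilpotence of the radical is proved in Sections~\ref{Sdeg}--\ref{Snilp}. Section~\ref{Sappl} gives applications.
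\medskip

The ground field $K$ has characteristic zero, and algebras have a unit. Products of ideals, and the words nil and nilpotent, refer to the associative multiplication. We put $\N=\{0,1,2,\dots\}$ and order $\N^2$ componentwise. Partitions are identified with Young diagrams, $\lambda'$ is the conjugate of $\lambda$, and $\mathbb S_\lambda$ is the Schur functor.

\section{Poisson algebras and their identities}\label{Sdef}

\subsection{Poisson superalgebras}
A \emph{Poisson superalgebra} is a supercommutative algebra $P$ with an even Lie superbracket $\{\ ,\ \}$ which is a superderivation in each argument. The sign rule is understood in all formulas involving odd elements.

Let $\mathbf G$ be the Grassmann algebra of countable rank. The \emph{Grassmann envelope} $\mathbf G(P)=\mathbf G_0\otimes P_0\oplus \mathbf G_1\otimes P_1$ is an ordinary Poisson algebra. We write $\Id(P)$ for its ideal of identities. Thus a multilinear polynomial lies in $\Id(P)$ if and only if it vanishes on homogeneous elements of $P$ when evaluated by the sign rule. Extending scalars to a supercommutative algebra with zero bracket preserves these identities.

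\subsection{Hamiltonian superalgebras}
Let $E$ be the superspace with even basis $p_1,q_1,\dots,p_m,q_m$ and odd basis $\xi_1,\dots,\xi_n$. Put
$$
\H_{2m|n}=\Sym(E),\qquad \{p_i,q_j\}=\delta_{ij},\quad \{\xi_i,\xi_j\}=\delta_{ij},
$$
with the other brackets of generators equal to zero. We write
$$\H_{2m}=\H_{2m|0},\qquad Q_{m,n}=\Id(\H_{2m|n}).$$
A nonzero Poisson ideal of $\H_{2m|n}$ is stable under all partial derivatives. Hence $\H_{2m|n}$ is simple.

\subsection{Poisson identities}
Let $F$ be the free Poisson algebra on a countable set $X$. It is the symmetric algebra of the free Lie algebra on $X$~\cite{Sh}. A \emph{T-ideal} is a Poisson ideal stable under all endomorphisms. It is determined by its multilinear elements.

The T-ideal $(f)^T$ generated by $f$ is spanned by the elements $f(u_1,\dots,u_r)w$. Indeed, $\{f(u_1,\dots,u_r),w\}$ is the coefficient of $t$ in $f(u_1+t\{u_1,w\},\dots,u_r+t\{u_r,w\})$. So $(f)^T(h)^T=(fh)^T$ whenever $f$ and $h$ have no common variables.

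A T-ideal $I\ne F$, and the corresponding variety, is \emph{verbally prime} if $A_1A_2\subseteq I$ implies $A_1\subseteq I$ or $A_2\subseteq I$ for T-ideals $A_1,A_2$. A T-ideal $I$ is \emph{verbally semiprime} if $A^2\subseteq I$ implies $A\subseteq I$.

Let $F_r$ be the space of multilinear polynomials in $x_1,\dots,x_r$. The relatively free superalgebra of $I$ on a superspace $U$ is
$$
F_I(U)=\bigoplus_{r\ge0}\big(F_r/(F_r\cap I)\big)\otimes_{KS_r}U^{\otimes r}.
$$

We call \emph{customary} the elements of the polynomial subalgebra $C\subset F$ generated by the brackets $\{x_i,x_j\}$. For a superspace $U$ put $C(U)=\Sym(\Lambda^2U)$, so that $C=C(KX)$. It is classical that $C(U)=\bigoplus_\lambda\mathbb S_\lambda U$, where $\lambda$ runs once through the diagrams with columns of even length. The summands of $C$ are denoted by $C_\lambda$.

The \emph{standard polynomial} $\St_{2k}$ is the Pfaffian of the matrix $(\{x_i,x_j\})_{i,j\le 2k}$. Its power $\St_{2k}^s$ lies in $C_{(s^{2k})}$.

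\section{Earlier results}\label{Sknown}

\subsection{Associative algebras}
The following theorem is our model. It is not used in the proofs.

\begin{Th}[Amitsur, Razmyslov, Kemer; see \cite{Ke,Ra}]\label{Tass}
Let $I$ be a nonzero proper T-ideal of the free associative algebra of countable rank.
\begin{enumerate}
\item $I$ is verbally prime if and only if it is the ideal of identities of $\mathrm M_k(K)$, $\mathrm M_k(\mathbf G)$ or $\mathrm M_{k,l}(\mathbf G)$.
\item Some finite intersection of verbally prime T-ideals containing $I$ is nilpotent modulo $I$.
\item The nil radical of the relatively free algebra is $\Id(\mathrm M_k(K))/I$ for some $k$. It is nilpotent if and only if $I$ contains a standard polynomial.
\end{enumerate}
\end{Th}

\subsection{Poisson algebras}
We use the next three results.

\begin{Th}[\cite{F1}]\label{TF}
Every nonzero T-ideal of $F$ contains a nonzero customary polynomial.
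\end{Th}

\begin{Th}[\cite{AD}]\label{TAD}
The ideal of $C$ generated by $C_\lambda$ equals $\bigoplus_{\mu\supseteq\lambda}C_\mu$.
\end{Th}

\begin{Th}[\cite{BR}]\label{TBR}
If $\dim U=(k|l)$, then $\mathbb S_\lambda U\neq0$ if and only if $\lambda_{k+1}\le l$.
\end{Th}

Every Poisson PI-algebra satisfies an identity $\St_{2k}^s\equiv0$~\cite{MPR}. Siciliano and Usefi~\cite{SU} proved that in a solvable Poisson algebra the elements $\{\{\{x_1,x_2\},\{x_3,x_4\}\},x_5\}$ generate a nilpotent ideal. Snowden~\cite{Sn} showed that equivariant prime ideals of algebras such as $C$ are detected on superspaces; Lemma~\ref{Lcustprime} below is a statement of this kind. We know of no earlier description of the prime T-ideals of the whole of $F$.

\section{Main results: structure of Poisson varieties}\label{Smain}

\subsection{Verbally prime varieties}
\begin{Th}\label{Tprime}
The verbally prime T-ideals of $F$ are $0$ and the ideals $Q_{m,n}$, $(m,n)\in\N^2$. Moreover, $Q_{m,n}\subseteq Q_{m',n'}$ if and only if $(m',n')\le(m,n)$.
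\end{Th}

For a nonzero T-ideal $I$ put
$$
\Sigma(I)=\{(m,n)\mid I\subseteq Q_{m,n}\},\qquad \sqrt I=\bigcap_{(m,n)\in\Sigma(I)}Q_{m,n}.
$$

\begin{Th}\label{Trad}
Let $I$ be a nonzero T-ideal of $F$.
\begin{enumerate}
\item $\Sigma(I)$ is a finite lower subset of $\N^2$.
\item A polynomial $f$ lies in $\sqrt I$ if and only if $(f)^T$ is nilpotent modulo $I$.
\item The map $\Sigma$ is a bijection from the nonzero verbally semiprime T-ideals onto the finite lower subsets of $\N^2$.
\item There is a single customary polynomial $c$ with $\sqrt I=\sqrt{(c)^T}$.
\end{enumerate}
\end{Th}

\subsection{Nilpotence of the radical}
\begin{Th}\label{Tnil}
Let $I$ be a nonzero proper T-ideal of $F$, and let $m$ be the largest integer such that $\H_{2m}$ satisfies the identities $I$.
\begin{enumerate}
\item The nil radical of $F/I$ equals $\Id(\H_{2m})/I$.
\item This radical is nilpotent if and only if $I$ contains a standard polynomial.
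\end{enumerate}
\end{Th}

Claim 2 rests on the following result, which is the hardest in the paper.

\begin{Th}\label{Tham}
For every $m\ge1$ there is an integer $s$ such that
$$
\St_{2m}^s\cdot\Id(\H_{2m})\subseteq(\St_{2m+2})^T.
$$
Furthermore, $\Id(\H_{2m})$ is nilpotent modulo $(\St_{2m+2})^T$.
\end{Th}

The point is that $s$ does not depend on the identity. The Darboux theorem alone gives an exponent which grows with the degree of the identity.

\subsection*{Conjecture}
The ideal $\sqrt I$ is nilpotent modulo $I$ for every nonzero T-ideal $I$.

\subsection*{Remark}
This conjecture is the one part of the analogue of Theorem~\ref{Tass} that we do not prove. We prove it when $I$ contains a standard polynomial. In general we prove only that every finitely generated T-ideal inside $\sqrt I$ is nilpotent modulo $I$. The estimate of Section~\ref{Svan} does not carry over to odd variables.

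\section{Customary identities}\label{Scust}
Let $\rho_{m,n}$ be the rectangle with $2m+2$ rows and $n+1$ columns, and let $E\subset\H_{2m|n}$ be the span of the generators. For a superspace $U$, consider the generic linear map $\theta\colon U\to\Sym(U\otimes E^*)\otimes E$ and the homomorphism
$$
\Phi_U\colon C(U)\to\Sym(U\otimes E^*),\qquad u\wedge v\mapsto\{\theta(u),\theta(v)\}.
$$

\begin{Lemma}\label{Lcust}
The map $\Phi_E$ is injective, and $\ker\Phi_U=\bigoplus_{\lambda\supseteq\rho_{m,n}}\mathbb S_\lambda U$. Moreover, $C_\lambda\subseteq Q_{m,n}$ if and only if $\lambda\supseteq\rho_{m,n}$.
\end{Lemma}
\begin{proof}
The map $\Phi_E$ is the pullback along the morphism which sends an endomorphism $\theta$ of $E$ to the form $\{\theta(\cdot),\theta(\cdot)\}$. The form on $E$ is nondegenerate, so the differential of this morphism at the identity is surjective. Hence the map of completed local rings is injective, and so is $\Phi_E$.

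A multilinear customary polynomial is a derivation in each variable. So it is an identity of $\H_{2m|n}$ if and only if it vanishes on arguments from $E$, that is, if and only if $\Phi$ kills it.

For $\lambda$ with even columns, Theorem~\ref{TBR} says that $\mathbb S_\lambda E=0$ exactly when $\lambda\supseteq\rho_{m,n}$. In that case $C_\lambda$ vanishes on arguments from $E$. Otherwise $\Phi$ is nonzero on $\mathbb S_\lambda E$. Being a morphism of Schur functors, it is then injective on $\mathbb S_\lambda U$ for all $U$.
\end{proof}

\begin{Lemma}\label{Lcustprime}
If $I\neq0$ is verbally prime, then $I\cap C=Q_{m,n}\cap C$ for some $m,n$.
\end{Lemma}
\begin{proof}
We have $I\cap C=\bigoplus_{\lambda\in\Pi}C_\lambda$ for some set $\Pi$ of diagrams. By Theorems~\ref{TF} and~\ref{TAD}, $\Pi$ is nonempty and closed under enlarging diagrams.

Each $\lambda\in\Pi$ is the union of the rectangles $\rho_{a,b}$ it contains. The product of the corresponding spaces $C_{\rho_{a,b}}$ lies in $\bigoplus_{\mu\supseteq\lambda}C_\mu\subseteq I$. By primeness, one of these rectangles belongs to $\Pi$.

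Let $m$ be the least value of $a$, and $n$ the least value of $b$, among the rectangles $\rho_{a,b}\in\Pi$. Then every $\lambda\in\Pi$ contains $\rho=\rho_{m,n}$, and $\rho_{m,n'},\rho_{m',n}\in\Pi$ for some $m',n'$. It remains to prove that $\rho\in\Pi$. By primeness it suffices to show that $C_\rho^N\subseteq I$ for large $N$.

Let $C_\nu\subseteq C_\rho^N$. Take a superspace $E'$ of dimension $(2m+1|n)$ and a large even space $W$. Since $\mathbb S_\rho E'=0$, the space
$$\mathbb S_\nu(E'\oplus W)\subseteq\mathbb S_\rho(E'\oplus W)^{\otimes N}$$
is concentrated in degrees at least $N$ with respect to $W$. It contains $\mathbb S_\kappa E'\otimes\mathbb S_{\nu/\kappa}W\ne0$, where $\kappa$ is the part of $\nu$ lying in the first $2m+1$ rows or the first $n$ columns. Hence $\nu$ has at least $N$ boxes $(i,j)$ with $i\ge2m+2$ and $j\ge n+1$. For large $N$, one of them has $i\ge2m'+2$ or $j\ge n'+1$. Then $\nu$ contains $\rho_{m',n}$ or $\rho_{m,n'}$, so $\nu\in\Pi$.
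\end{proof}

\section{Poisson superalgebras of constant rank}\label{Srank}
A \emph{frame of type} $(2m|n)$ in a Poisson superalgebra is a family of $2m$ even and $n$ odd elements $u_i$ for which the matrix $\pi_{ij}=\{u_i,u_j\}$ is invertible. Equivalently, the product $g$ of the determinants of the two diagonal blocks of this matrix is invertible.

\begin{Pro}\label{Pframe}
Let $P\ne0$ be a Poisson superalgebra which satisfies the customary identities of $\H_{2m|n}$ and has a frame of type $(2m|n)$. Then $\Id(P')=Q_{m,n}$ for every Poisson subsuperalgebra $P'$ containing the frame.
\end{Pro}
\begin{proof}
Let $(\pi^{ij})$ be the inverse matrix. We claim that
\begin{equation}\label{dirac}
\{a,b\}=\sum_{i,j}\{a,u_i\}\pi^{ij}\{u_j,b\},\qquad a,b\in P.
\end{equation}
Multiplied by a power of $g$, the difference of the two sides is an element of $C(U)$, where $U$ is spanned by symbols $u_i,a,b$. This element is killed by $\Phi_U$. Indeed, the vectors $\theta(u_i)$ become a basis of $E$ after inverting the non-zero-divisor $\Phi_U(g)$. By Lemma~\ref{Lcust} the element vanishes in $P$, which proves~\eqref{dirac}.

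By~\eqref{dirac}, the $P$-module spanned by the derivations $\{a,\cdot\}$ has a basis $\partial_i$ with $\partial_iu_j=\delta_{ij}$. This module is closed under supercommutators, and $[\partial_i,\partial_j]$ kills the frame. Hence the $\partial_i$ supercommute.

Take variables $t_i$ of the same parities as the $u_i$. The Taylor map
$$
\tau\colon P\to P[[t]],\qquad \tau(a)=\exp\Big(\sum_it_i\partial_i\Big)a,
$$
is an injective homomorphism of associative algebras, and $\tau(u_i)=u_i+t_i$. Equip $P[[t]]$ with the continuous $P$-bilinear biderivation given by $\{t_i,t_j\}=\tau(\pi_{ij})$. By~\eqref{dirac}, $\tau$ preserves brackets. The $P$-span of $\tau(P')$ contains $P[t]$, which is dense. So the bracket satisfies the Jacobi identity, and $\Id(P')=\Id(P[[t]])$.

We now make the bracket constant by the usual Darboux argument. The inverse of the matrix $(\{t_i,t_j\})$ defines a closed even $2$-form $\omega=\omega_0+\omega_r+\cdots$ over $P$, where the coefficients of $\omega_r$ have degree $r\ge1$ in $t$. Contraction with the Euler field, divided by $r+2$, gives a $1$-form $\beta$ with $d\beta=\omega_r$. Define a vector field $\eta$ by $\iota_\eta\omega_0=\beta$. Then $\exp(-\eta)$ removes $\omega_r$ and otherwise changes only higher terms. Iterating, we may assume that $\{t_i,t_j\}=\pi_{ij}\in P$.

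The algebra $P[t]$ with this bracket is obtained by extension of scalars from the universal example $C(E)\otimes\Sym(E)$, in which $\{e,e'\}=e\wedge e'\in C(E)$. The maps $\Phi_E$ and $\theta$ give a Poisson homomorphism of the latter into $\Sym(E\otimes E^*)\otimes\H_{2m|n}$. It is injective because $\Phi_E$ is injective and $\theta$ becomes invertible after inverting a non-zero-divisor. Thus $Q_{m,n}\subseteq\Id(P[[t]])$.

Conversely, reduce $P[t]$ modulo a maximal ideal of $P$ and extend the residue field to its algebraic closure. The result is $\H_{2m|n}$ over that field. Hence $\Id(P[[t]])\subseteq Q_{m,n}$.
\end{proof}

\section{Verbally prime varieties and the radical}\label{Sprime}

\begin{proof}[Proof of Theorem~\ref{Tprime}]
The zero ideal is verbally prime because $F$ is a domain. If a T-ideal is not contained in $Q_{m,n}$, then its values on $\H_{2m|n}$ span a nonzero Poisson ideal, hence the whole superalgebra. So $Q_{m,n}$ is verbally prime. The statement on inclusions follows from the obvious embeddings and Lemma~\ref{Lcust}.

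Let $I\ne0$ be verbally prime, and choose $m,n$ as in Lemma~\ref{Lcustprime}. Put $\mathcal P=F_I(E\oplus KX)$, where $\dim E=(2m|n)$ and $X$ is even. Let $g$ be the product of determinants attached to a basis of $E$, as in Section~\ref{Srank}. By Lemma~\ref{Lcust} and Theorem~\ref{TBR}, the algebra $C(E)$ embeds in $\mathcal P$. So $g$ is not nilpotent and $P=\mathcal P[g^{-1}]\neq0$.

Multilinear customary identities pass to $P$, being derivations in each variable. Apply Proposition~\ref{Pframe} to the image $P'$ of $\mathcal P$. We get $I\subseteq\Id(P')=Q_{m,n}$.

Conversely, let $f\in Q_{m,n}$ be multilinear. Then $f$ is zero in $P$, so $g^Nf=0$ in $\mathcal P$ for some $N$. Let $r$ be the degree of $g^N$, and suppose that $f\notin I$. By primeness, multiplication by $f$, written in new variables, is an injective $S_r$-linear map on $F_r/(F_r\cap I)$. It stays injective after applying the exact functor $\otimes_{KS_r}E^{\otimes r}$. Hence $g^Nf\ne0$, a contradiction. Therefore $I=Q_{m,n}$.
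\end{proof}

\begin{proof}[Proof of Theorem~\ref{Trad}]
1) The ideal $I$ contains some $C_\lambda$. If $(m,n)\in\Sigma(I)$, then $\rho_{m,n}\subseteq\lambda$ by Lemma~\ref{Lcust}. So $\Sigma(I)$ is finite. It is a lower set by Theorem~\ref{Tprime}.

2) A T-ideal which is nilpotent modulo $I$ lies in every verbally prime T-ideal containing $I$. Conversely, suppose that no power of $A=(f)^T$ lies in $I$. Each power of $A$ is generated by one polynomial. So Zorn's lemma gives a T-ideal $I'\supseteq I$ which is maximal among those containing no power of $A$. Any two larger T-ideals contain powers of $A$, and so does their product. Hence $I'$ is verbally prime, so $I'=Q_{m,n}$ for some $(m,n)\in\Sigma(I)$. As $f\notin I'$, we get $f\notin\sqrt I$.

3), 4) By Claim 2, $I$ is verbally semiprime if and only if $I=\sqrt I$. Also $\Sigma(\sqrt I)=\Sigma(I)$. Given a finite lower set $\Sigma$, put $\lambda=\bigcup_{(m,n)\in\Sigma}\rho_{m,n}$ and take $0\ne c\in C_\lambda$. Lemma~\ref{Lcust} gives $\Sigma((c)^T)=\Sigma$. Both claims follow.
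\end{proof}

\begin{proof}[Proof of Claim 1 of Theorem~\ref{Tnil}]
Let $R/I$ be the nil radical of $F/I$. It is stable under endomorphisms and, in characteristic zero, under derivations. So $R$ is a verbally semiprime T-ideal. Since $\H_{2m}$ is a domain, $R\subseteq Q_{m,0}$.

By Theorems~\ref{TF} and~\ref{TAD}, $\St_{2k}^s\in I$ for large $k$ and $s$, so $\St_{2k}\in R$. By Lemma~\ref{Lcust}, no standard polynomial lies in $Q_{a,b}$ when $b\ge1$. Hence $\Sigma(R)$ consists of pairs $(a,0)$ with $a\le m$, and $R=\sqrt R\supseteq Q_{m,0}$.
\end{proof}

\section{Degenerations of Hamiltonian Lie algebras}\label{Sdeg}
In Sections~\ref{Sdeg}--\ref{Snilp} we prove Theorem~\ref{Tham}. Its statement is unaffected by extension of scalars, so we assume that $K$ is algebraically closed.

From now on $E$ is an ordinary vector space of dimension $d=2m$, with coordinates $p_i,q_i\in E^*$. Put $G=\mathrm{GL}(E)$ and $\Omega=\Lambda^2E^*$, so that $K[\Omega]=\Sym(\Lambda^2E)$. Let
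$$W=\bigoplus_{j\ge-1}W_j,\qquad W_j=\Sym^{j+1}E^*\otimes E,$$
be the Lie algebra of polynomial vector fields on $E$. For a nondegenerate $\omega\in\Omega$, let $\g(\omega)\subseteq W$ be the graded subalgebra of fields preserving $\omega$.

Let $Y\to\Omega$ be the variety of \emph{complete skew forms}~\cite{DP,Th}. It is obtained by successively blowing up the proper transforms of the loci of rank at most $0,2,\dots,d-4$. It is smooth, and the projection is projective, $G$-equivariant, and an isomorphism over the nondegenerate forms. Gaussian elimination shows that $Y$ is covered by the $G$-translates of an open set $U\times\mathbb A^m$. Here $U\subset G$ is a unipotent subgroup, and $(u,\varepsilon)$ lies over $u\cdot\omega_\varepsilon$, where
$$
\omega_\varepsilon=\sum_{i=1}^me_i\,dp_i\wedge dq_i,\qquad e_i=\varepsilon_1\cdots\varepsilon_i.
$$

\begin{Lemma}\label{Lfam}
The spaces $\g_j(\omega)$ extend to $G$-equivariant subbundles $\g_j\subseteq W_j\otimes\OO_Y$. They form a bundle $\g$ of graded Lie algebras with $\g_{-1}=E\otimes\OO_Y$. For each $b\ge0$, the Koszul complex of the action of $E$ on $\g^*=\bigoplus_j\g_j^*$,
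\begin{equation}\label{spencer}
\Lambda^bE\otimes\g_{-1}^*\to\Lambda^{b-1}E\otimes\g_0^*\to\cdots\to\g_{b-1}^*\to0,
\end{equation}
is exact in every fibre except at its first term.
\end{Lemma}
\begin{proof}
By equivariance it suffices to work over $\mathbb A^m$. For a nonconstant monomial $h$, let $i(h)$ be the largest $i$ such that $p_i$ or $q_i$ occurs in $h$. The fields
$$
Z_h=\sum_{i\le i(h)}\frac{e_{i(h)}}{e_i}\Big(\frac{\partial h}{\partial p_i}\frac{\partial}{\partial q_i}-\frac{\partial h}{\partial q_i}\frac{\partial}{\partial p_i}\Big)
$$
are regular in $\varepsilon$. They form a basis of $\g(\omega_\varepsilon)$ when $\omega_\varepsilon$ is nondegenerate. The summand with $i=i(h)$ does not depend on $\varepsilon$, so the fields are linearly independent for every $\varepsilon$. This gives the subbundles, which are closed under the bracket by continuity.

In each fibre, the spans of the $Z_h$ with $i(h)\le i$ form a chain of $\Sym(E)$-submodules. The factors are $A_i/A_{i-1}$, where $A_i=K[p_1,q_1,\dots,p_i,q_i]$ and $E$ acts by differentiation. The graded dual of such a factor is the tensor product over $K$ of three modules: a polynomial ring in $2i-2$ variables, the irrelevant ideal of a polynomial ring in two variables, and the trivial module over the remaining variables. Each of these has a linear free resolution. Hence the fibre of $\g^*$ is generated in degree $-1$ and has a linear free resolution over $\Sym(E)$. This is the asserted exactness.
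\end{proof}

Let $\mathcal S_b$ be the kernel of the first map in~\eqref{spencer}. By the lemma it is a subbundle of $\Lambda^bE\otimes E^*\otimes\OO_Y$, and $\mathcal S_0=E^*\otimes\OO_Y$.

The construction of $Y$ provides a $G$-stable invertible ideal $\JJ_0\subseteq\OO_Y$ which is ample over $\Omega$ and trivial over the nondegenerate forms. Let $\Pf\in K[\Omega]$ be the Pfaffian, and put
$$\JJ=\Pf^N\JJ_0^M.$$
The integers $N,M$ will be chosen later. We always take $M$ so large that $\JJ$ is generated by global sections.

\begin{Lemma}\label{Lweight}
Suppose that the irreducible $G$-module $\mathbb S_\alpha E$, where $\alpha_1\ge\dots\ge\alpha_d$ are integers, occurs in $H^*(Y,\mathcal S_{b_1}\otimes\dots\otimes\mathcal S_{b_r}\otimes\JJ)$. Then
$$
\alpha_{d-t+1}+\dots+\alpha_d\ge tN-r,\qquad 1\le t\le d.
$$
\end{Lemma}
\begin{proof}
We use the weight estimate for local cohomology familiar from~\cite{Te}. Let the multiplicative group act on $E$ with weights $(0^{d-t},1^t)$.

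At a fixed point of $Y$, the fibre of $\mathcal S_b$ has weights at least $-1$. The fibre of $\JJ$ is spanned by an element of $\Pf^NK[\Omega]$, so its weight is at least $tN$. Thus the fibres of the given bundle at fixed points have weights at least $tN-r$.

All weights of $K[\Omega]$ are nonnegative and $Y$ is proper over $\Omega$. So $Y$ has a Bia\l ynicki-Birula stratification by affine bundles over the components of the fixed locus. The coordinates along their fibres have positive weights, and the coordinates normal to the strata have negative weights. Local cohomology along a stratum is filtered by the cohomology, on the fixed component, of the given bundle multiplied by monomials in the first coordinates and inverse monomials in the second. These monomials have nonnegative weights. Hence all weights of the cohomology are at least $tN-r$.
\end{proof}

\section{A vanishing theorem}\label{Svan}

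\subsection{The complex}
Let $L$ be the free Lie algebra on a finite dimensional space $V$. We combine a Koszul--Tate resolution with a Chevalley--Eilenberg complex, as in the BRST construction. Let $\CC$ be the free graded-commutative $\OO_Y$-algebra on the generators
$$
\Lambda^aL\otimes\g_j^*\quad\text{of homological degree }a-1,
$$
where either $a\ge1$ and $j\ge-1$, or $a=0$ and $j\ge1$. It is the Chevalley--Eilenberg cochain algebra of the differential graded Lie algebra
$$\g_{\ge1}\oplus\bigoplus_{a\ge1}C^a(L,K)\otimes\g.$$
Its differential is $\partial_1+\partial_2$. The part $\partial_1$ is induced by the boundary map $\Lambda^aL\to\Lambda^{a-1}L$. The part $\partial_2$ is quadratic on generators, and is dual to the product of cochains and the bracket of $\g$.

The differential preserves the degree in $V$ and the sum of the indices $j$. When both are fixed, we get a bounded complex of vector bundles. So all filtrations below are finite on each such component.

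Let $\mathcal R=\Sym(V\otimes\g^*)$. Its fibres are the algebras of polynomial functions on the spaces of Lie homomorphisms from $L$ to the fibres of $\g$. Evaluating the generators with $a=1$ on such homomorphisms, and killing the other generators, gives a chain map $\CC\to\mathcal R$.

\begin{Lemma}\label{LKT}
The homology sheaves $\mathcal H_i(\CC)$ vanish for $i>0$, and $\mathcal H_0(\CC)\to\mathcal R$ is injective.
\end{Lemma}
\begin{proof}
Let $\CC^+$ be the quotient of $\CC$ by the generators with $a=0$. Filter it by the number of factors, so that only $\partial_1$ remains. Since $H_1(L)=V$ and $H_a(L)=0$ for $a\ge2$, the map $\CC^+\to\mathcal R$ is a quasi-isomorphism. The kernel of $\CC\to\CC^+$ is filtered by the complexes $\Lambda^s(\g_{\ge1}^*)\otimes\CC^+$, $s\ge1$. Their homology lies in degree $-s$.
\end{proof}

Give the generator $\Lambda^aL\otimes\g_j^*$ the \emph{level} $a+j\ge0$. The generators of level zero generate
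$$A=\Sym(L\otimes E^*),$$
and we denote by $\theta\colon L\to A\otimes E$ the generic linear map. The differential $\partial_2$ preserves the total level, while $\partial_1$ lowers it by one. Put
$$
\DD=R\Gamma(Y,\CC\otimes\JJ)^G.
$$
Let $\DD_{\le e}$ be the part of level at most $e$, and let $\DD_e=\DD_{\le e}/\DD_{\le e-1}$.

\begin{Pro}\label{Pvan}
One can choose $N$ and $M$, depending only on $m$, so that $H_1(\DD_e)=0$ for all $e\ge2$.
\end{Pro}

The proof occupies the rest of this section. It follows the geometric method of Kempf, Lascoux and Weyman~\cite{We}.

\subsection{Reduction to a Grassmannian}
Fix $e\ge2$ and filter $\DD_e$ by the number of factors of positive level. What remains of the differential is the part $\delta$ of $\partial_2$ in which one of the two factors has level zero. The complex $(\CC,\delta)$ is the graded symmetric algebra over $A\otimes\OO_Y$ of the complexes
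\begin{equation}\label{Gk}
\Lambda^{k+1}L\otimes\g_{-1}^*\to\Lambda^kL\otimes\g_0^*\to\dots\to\g_k^*,\qquad k\ge1.
\end{equation}
They lie in degrees $k,\dots,-1$, and their differential is contraction with $\theta$.

The bracket of $L$ no longer appears, so the homology is a sum of Schur functors of $L$. We may therefore replace $L$ by a vector space of arbitrarily large finite dimension. The level $e$ part is then a complex of vector bundles on $\Hom(L,E)\times Y$, lying in degrees between $-e$ and $e$. The nonsurjective maps have codimension $\dim L-d+1$. For large $\dim L$, removing them does not change the hyperhomology in degree $1$.

The quotient of the remaining open set by $G$ is a variety $Z$. It is fibred, with fibre $Y$, over the Grassmannian of $d$-dimensional quotients $\mathcal Q$ of $L$. Let $\kk=\ker\theta$ be the tautological subbundle.

Filter~\eqref{Gk} by the number of exterior factors from $\kk$. The graded pieces are the complexes~\eqref{spencer} tensored with $\Lambda^a\kk$, where $a+b=k+1$. So on $Z$ the complex~\eqref{Gk} has homology only in degree $k$, and this homology is filtered by the bundles $\Lambda^a\kk\otimes\mathcal S_b$.

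Consequently, the level $e$ part of $(\CC\otimes\JJ,\delta)$ is quasi-isomorphic on $Z$ to a bundle in degree $e$. That bundle is filtered by bundles $\mathbb S_\mu\kk\otimes\mathcal F$ of the following form. There are pairs $(a_\nu,b_\nu)$, $1\le\nu\le r$, such that
$$
k_\nu=a_\nu+b_\nu-1\ge1,\qquad k_1+\dots+k_r=e,
$$
and $\mathcal F$ is a direct summand of $\mathcal S_{b_1}\otimes\dots\otimes\mathcal S_{b_r}\otimes\JJ$. If $s$ of the pairs equal $(2,0)$, then $\mathbb S_\mu\kk$ is a summand of
\begin{equation}\label{mu}
\Lambda^s(\Lambda^2\kk\otimes K^d)\otimes\bigotimes_{(a_\nu,b_\nu)\ne(2,0)}\Lambda^{a_\nu}\kk.
\end{equation}
The exterior power appears because the generators of type $(2,0)$ have odd degree. It suffices to show that $H^{e-1}(Z,\mathbb S_\mu\kk\otimes\mathcal F)=0$.

\subsection{The estimate}
Put $q=2d+1$ and $c=dq(q+1)/2$. We first show that
\begin{equation}\label{cols}
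\mu'_1+\dots+\mu'_q\le2e-r+c.
\end{equation}
The number of boxes in the first $q$ columns is subadditive under tensor products. The constituents of $\Lambda^u(\Lambda^2\kk)$ have Frobenius symbols $(n_1-1,n_2-1,\dots\mid n_1,n_2,\dots)$ with $\sum n_i=u$ \cite[I.5, Example 9]{Ma}. So they have at most $u+q(q+1)/2$ boxes in the first $q$ columns. The first factor of~\eqref{mu} is a sum of products of $d$ such exterior powers, so it contributes at most $s+c$. Every other factor contributes at most $a_\nu\le2k_\nu-1$. This proves~\eqref{cols}.

Suppose that $H^{e-1}(Z,\mathbb S_\mu\kk\otimes\mathcal F)\ne0$. By the Leray spectral sequence, there are a constituent $\mathbb S_\alpha E$ of some $H^{l}(Y,\mathcal F)$ and an integer $i=e-1-l$ such that
$$H^i(\mathrm{Gr},\mathbb S_\alpha\mathcal Q\otimes\mathbb S_\mu\kk)\ne0.$$
Here $l\le w$, where $w=\dim Y$.

By Bott's theorem~\cite[Chapter 4]{We}, the numbers $\alpha_u-u$ $(1\le u\le d)$ and $\mu_v-d-v$ $(1\le v\le\dim L-d)$ are distinct, and $i=i_1+\dots+i_d$, where
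$$i_u=\#\{v\mid\mu_v-d-v>\alpha_u-u\}.$$
We have $\alpha_d\ge-e$ by Lemma~\ref{Lweight}. So $i_u<\dim L-d$ when $\dim L$ is large.

Put $\gamma_u=\alpha_u+i_u+d-u+1$. The definition of $i_u$ gives $\gamma_u>\mu_{i_u+1}$, and also $\mu_{i_u}\ge\gamma_u$ if $i_u>0$. Hence $\gamma_u\ge1$ and $i_u=\mu'_{\gamma_u}$. Moreover $\gamma_u-\mu'_{\gamma_u}=\alpha_u-u+d+1$ strictly decreases with $u$. Thus
$$
\gamma_1>\dots>\gamma_d\ge1,\qquad i=\mu'_{\gamma_1}+\dots+\mu'_{\gamma_d}.
$$

Let $h=\mu'_q$, and let $t$ be the number of indices $u$ with $\gamma_u\le q$. These are the last $t$ indices, and for them $i_u\le q-\alpha_u$. For the other indices $i_u\le h$. Lemma~\ref{Lweight} now gives
$$i\le r-t(N-q)+dh.$$
On the other hand, \eqref{cols} gives
$$i\le\mu'_1+\dots+\mu'_d\le2e-r+c-(d+1)h.$$
Since $i\ge e-1-w$, we obtain
\begin{align}
(e-r)+t(N-q)&\le dh+w+1,\label{ineq1}\\
(d+1)h&\le(e-r)+c+w+1.\label{ineq2}
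\end{align}

Put $h_0=c+2w+2$ and $e_0=dh_0+w+1$, and choose $N=q+3e_0$. By Serre's vanishing theorem, choose $M$ so that the finitely many bundles $\mathcal S_{b_1}\otimes\dots\otimes\mathcal S_{b_r}\otimes\JJ$ with $r\le e_0$ have no higher cohomology on $Y$.

Adding~\eqref{ineq1} and~\eqref{ineq2} gives $h\le h_0$. Then~\eqref{ineq1} forces $t=0$. Hence $i\le dh_0$ and $r\le e\le e_0$. The choice of $M$ gives $l=0$. Finally,
$$\alpha_d\ge N-r\ge2e_0\ge|\mu|,$$
so $i=0$. Thus $e=1$, a contradiction. Proposition~\ref{Pvan} is proved.\qed

\section{Nilpotence of the radical}\label{Snilp}

\begin{proof}[Proof of Theorem~\ref{Tham}]
For $h\in\H_{2m}=K[E]$ put $X_h=\{h,\cdot\}$. Let $\omega_0\in\Omega$ be the form with $\{h,h'\}=\omega_0(X_h,X_{h'})$, and let $\mathrm{Sp}\subset G$ be its stabilizer. The map $h\mapsto X_h$ is a Lie homomorphism onto $\g(\omega_0)$.

By the fundamental theorems of invariant theory, the algebra
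$$B=(K[\Omega]\otimes A)^G=A^{\mathrm{Sp}}$$
is the quotient of $\Sym(\Lambda^2L)$ by the Pfaffians of size $2m+2$. Here $u\wedge v$ corresponds to $\omega_0(\theta u,\theta v)$. Regard $L$ as a Lie subalgebra of $F$, with $V$ spanned by finitely many of the variables. Then $u\wedge v\mapsto\{u,v\}$ defines a homomorphism
$$\psi\colon B\to F/(\St_{2m+2})^T.$$
It kills the ideal $\mathfrak j$ generated by the Jacobi elements
$$[u,v]\wedge w+[v,w]\wedge u+[w,u]\wedge v.$$

Let $f\in\Id(\H_{2m})$. Write $f$ as a polynomial in the variables $x_i$ with coefficients in $\Sym([L,L])$. The substitutions $x_i\mapsto x_i+\lambda_i$, $\lambda_i\in K$, show that each coefficient is an identity of $\H_{2m}$. So we may assume that $f\in\Sym([L,L])$. Lift $f$ to $\Sym(\Lambda^2L)$, and let $b$ be the image of the lift in $B$. Then $\psi(b)$ is the class of $f$.

At the homomorphism $x_i\mapsto X_{h_i}$, the image of $b$ in the fibre $\mathcal R_{\omega_0}$ takes the value $f(h_1,h_2,\dots)(0)=0$. So this image is zero.

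Take any $d$ variables $y_1,\dots,y_d\in V$, and put $\Delta=\Pf(y_i\wedge y_j)\in B$. Then $\psi(\Delta)$ is the class of $\St_{2m}(y_1,\dots,y_d)$. Up to a nonzero scalar, $\Delta=\det(\theta y_1,\dots,\theta y_d)$ in $A$. Fix $N,M$ as in Proposition~\ref{Pvan}, and choose $s_0$, depending only on $m$, with $\Pf^{s_0}\in\Gamma(Y,\JJ)$. Then
$$
b'=\Delta^{s_0}b\in(\Gamma(Y,\JJ)\otimes A)^G=H_0(\DD_0).
$$

By Lemma~\ref{LKT}, $H_0(\DD)$ embeds in $\Gamma(Y,\mathcal R\otimes\JJ)^G$. The latter embeds in $\mathcal R_{\omega_0}$ because the orbit of $\omega_0$ is dense. So $b'$ vanishes in $H_0(\DD)$. Proposition~\ref{Pvan} gives $H_1(\DD/\DD_{\le1})=0$, so $b'$ vanishes already in $H_0(\DD_{\le1})$. Hence $b'$ is the image of an element of $H_1(\DD_1)$ under the connecting homomorphism.

The level one part of $\CC$ is the complex~\eqref{Gk} with $k=1$, whose top degree is $1$. Restricting to $\omega_0$, we obtain
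$$
b'=\partial_1z,\qquad z\in(A\otimes\Lambda^2L\otimes\g_{-1}^*)^{\mathrm{Sp}},\quad\delta z=0.
$$
At $\omega_0$ we have $\g_j^*\cong\Sym^{j+2}E$. The level one complex is then the right-hand part of the Koszul complex of $\theta$ over $A$:
$$
\Lambda^3L\xrightarrow{\ \delta\ }\Lambda^2L\otimes E\xrightarrow{\ \delta\ }L\otimes\Sym^2E\xrightarrow{\ \delta\ }\Sym^3E.
$$

After inverting $\Delta$, the map $\theta$ has a section $\sigma$ with denominator $\Delta$. The decomposition $L=\ker\theta\oplus\sigma E$ shows that the localized complex is exact at $\Lambda^2L\otimes E$. The standard homotopy $\Lambda^2L\otimes E\to\Lambda^3L$ uses $\sigma$ once and the projections of this decomposition twice. So its denominator divides $\Delta^3$. Therefore $\Delta^3z=\delta z'$ for some $z'\in A\otimes\Lambda^3L$. Averaging over $\mathrm{Sp}$, we may take $z'\in B\otimes\Lambda^3L$.

Now $\partial_1\delta(u\wedge v\wedge w)$ is, up to sign, the Jacobi element of $u,v,w$. Hence $\Delta^{s_0+3}b\in\mathfrak j$. Applying $\psi$ proves the first claim, with $s=s_0+3$.

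We prove the second claim by induction on $m$. Put $I_m=(\St_{2m+2})^T$, so that $Q_{0,0}=I_0$. Suppose that $Q_{m-1,0}^{\,a}\subseteq I_{m-1}$, and put $I'=(\St_{2m}^s)^T+I_m$. By Lemma~\ref{Lcust}, $\Sigma(I')$ consists of pairs $(j,0)$ with $j<m$. So $\St_{2m}\in\sqrt{I'}$, and Theorem~\ref{Trad} gives $I_{m-1}^{\,k}\subseteq I'$ for some $k$. Using the first claim, we get
\[
Q_{m,0}^{\,ak+1}\subseteq Q_{m,0}\,I_{m-1}^{\,k}\subseteq Q_{m,0}\,I'\subseteq I_m.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Claim 2 of Theorem~\ref{Tnil}]
Suppose that $I$ contains a standard polynomial. Then $\Sigma(I)\subseteq\N\times\{0\}$, so $\sqrt I=Q_{m,0}$. By Theorem~\ref{Trad}, $(\St_{2m+2})^T$ is nilpotent modulo $I$. By Theorem~\ref{Tham} (or trivially if $m=0$), $Q_{m,0}$ is nilpotent modulo $(\St_{2m+2})^T$. So it is nilpotent modulo $I$.

Conversely, let $Q_{m,0}^{\,k}\subseteq I$. Then $I$ contains the product of $k$ copies of $\St_{2m+2}$ in disjoint sets of variables. Alternating this product in all its variables gives a nonzero multiple of $\St_{k(2m+2)}$.
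\end{proof}

\section{Prime algebras and Lie identities}\label{Sappl}
A nonzero Poisson algebra is \emph{prime} if the product of any two nonzero Poisson ideals is nonzero. The first application is an analogue of the description of the identities of prime associative PI-algebras.

\begin{Corr}
Let $P\ne0$ be a Poisson PI-algebra. If $P$ is prime, then $\Id(P)=\Id(\H_{2m|n})$ for some $m,n$. If $P$ is reduced or simple, then $\Id(P)=\Id(\H_{2m})$ for some $m$.
\end{Corr}
\begin{proof}
The values of a T-ideal on $P$ form a Poisson ideal. So $\Id(P)$ is verbally prime when $P$ is prime, and Theorem~\ref{Tprime} applies. The nil radical of $P$ is a Poisson ideal, so a simple algebra is reduced. If $P$ is reduced, then so is $F/\Id(P)$, and Theorem~\ref{Tnil} applies.
\end{proof}

In particular, whenever the symmetric Poisson algebra of a Lie algebra is PI, it has exactly the identities of some $\H_{2m}$.

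Finally, we return to the Lie identities considered in~\cite{MP,SU}. Put
$$
f_1=\{x_1,x_2\},\qquad f_2=\{\{x_1,x_2\},x_3\},\qquad f_3=\{\{\{x_1,x_2\},\{x_3,x_4\}\},x_5\}.
$$

\begin{Corr}\label{CLie}
Let $\mathcal V$ be a proper variety of Poisson algebras, and let $n\in\{1,2,3\}$. The T-ideal $(f_n)^T$ is nilpotent modulo $\Id(\mathcal V)$ if and only if $\mathcal V$ contains neither $\H_2$ nor $\mathbf G(\H_{0|n})$.
\end{Corr}
\begin{proof}
The derived algebra of $\H_{0|1}$ is $K$. The derived algebra of $\H_{0|2}$ is spanned by $1,\xi_1,\xi_2$, so its second derived algebra is $K$. The quadratic elements of $\H_2$ and of $\H_{0|3}$ form simple three-dimensional Lie algebras. It follows that $f_n$ is an identity of $\H_{0|n-1}$, but not of $\H_{0|n}$ or $\H_2$. Thus $f_n\in Q_{a,b}$ if and only if $a=0$ and $b<n$. Now apply Theorem~\ref{Trad}.
\end{proof}

A solvable variety contains neither $\H_2$ nor $\mathbf G(\H_{0|3})$. So, in characteristic zero, the case $n=3$ recovers the theorem of~\cite{SU} and identifies all the varieties for which its conclusion holds.

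\end{document}
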